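\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introconjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{introremark}{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\Xbar}{\overline X}
\newcommand{\Pcal}{\mathcal P}
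\newcommand{\Rcal}{\mathcal R}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Perv}{\operatorname{Perv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddbar}{i\partial\bar\partial}

\title{Betti Numbers of Perverse Sheaves\\and Positivity along the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a sharp inequality for the Betti numbers of perverse sheaves on
an arbitrary complex projective variety. It shows that the cohomology in
degree $j$ is at most the Euler characteristic on the complement of a
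general quadric, divided by $(2t-2)^{|j|}$, where $t$ is a Seshadri
constant of the diagonal. The inequality assumes nothing about curvature
or the fundamental group, and it is an equality for Veronese varieties.

On a compact quotient $X$ of the complex $n$-ball, we deduce that every
perverse sheaf satisfies
$\dim\HH^j(X,\Pcal)\leq C_n e^{-|j|\sys(X)/2}\chi(X,\Pcal)$. We prove a
similar estimate for quotients with cusps. Consequently, at high levels
of a cofinal normal tower, almost all of the intersection cohomology of
every subvariety lies in the middle degree. This holds uniformly in the
subvariety, which may be singular or nonproper, and in the coefficients.
\end{abstract}

\section*{Introduction}

The Hopf conjecture predicts the sign of the Euler characteristic of a
closed aspherical manifold. Singer proposed an explanation for this
sign: the cohomology should be concentrated in one degree.

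\begin{introconjecture}[Singer]
The $L^2$-Betti numbers of a closed aspherical manifold of real
dimension $2n$ vanish outside degree $n$.
\end{introconjecture}

For algebraic varieties, Liu--Maxim--Wang \cite{LMW} and Arapura--Wang
\cite{AW} extended the sign question to the Euler characteristics
$\chi(X,\Pcal)$ of perverse sheaves. On a finite-volume ball quotient
$X=\Gamma\backslash\Ball^n$ with neat lattice, Akdenizli and
Memariansorkhabi \cite{AM} recently proved that $\chi(X,\Pcal)>0$ for
$\Pcal\neq0$, with lower bounds in terms of the systole. Their method
computes only the alternating sum of the Betti numbers. We prove the
concentration that lies behind it, with constants independent of the
sheaf.

Give $X$ the metric of holomorphic sectional curvature $-1$. Call $X$
\emph{$\rho$-thick} if its cusps have pairwise disjoint embedded open
horoball neighborhoods outside which the injectivity radius is at least
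$\rho$. A compact quotient is $\rho$-thick for $\rho=\sys(X)/2$.

\begin{maintheorem}\label{thm:ball}
For each $n\geq2$ there is a constant $C_n$ with the following property.
Let $X=\Gamma\backslash\Ball^n$ be a finite-volume quotient by a neat
lattice, let $\Pcal\in\Perv(X,\Cbb)$, and let $j\in\mathbb Z$.
\begin{enumerate}
\item If $X$ is compact, then
\[
 \dim\HH^j(X,\Pcal)\leq C_n\,e^{-|j|\sys(X)/2}\,\chi(X,\Pcal).
\]
\item If $X$ is noncompact and $\rho$-thick with $\rho\geq7$, then
\[
 \dim\HH^j(X,\Pcal)\leq C_n\,e^{-|j|\rho/2}\,\chi(X,\Pcal),
\]
and the same bound holds for $\HH^j_c(X,\Pcal)$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:ball} comes from an inequality that holds on every
projective variety. Let $Y\subset\PP^N$ be irreducible of positive
dimension, possibly singular, with hyperplane class $H$. On the blow-up
$\Bl_\Delta(Y\times Y)$ of the diagonal, write $H_x,H_y$ for the two
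pullbacks of $H$ and $E$ for the exceptional divisor. Put
\[
 t(Y,H)=\max\{t\geq1:\ H_x+(2t-1)H_y-tE\ \text{is nef}\}.
\]
This is a Seshadri constant at a moving point $y$. It is at least the
usual Seshadri constant of $H_x+H_y$ along the diagonal, and at most the
Seshadri constant of $H$ at any point. For a semisimple perverse sheaf
$\Pcal$ and $j\geq0$, the primitive Betti number
\[
 p_j(\Pcal)=\dim\HH^{-j}(Y,\Pcal)-\dim\HH^{-j-2}(Y,\Pcal)
\]
is nonnegative by hard Lefschetz. The next theorem is the main result of
the paper.

\begin{maintheorem}\label{thm:main}
Let $Y\subset\PP^N$ be as above, put $t=t(Y,H)$, and let $Q$ be a
general quadric. Every semisimple $\Pcal\in\Perv(Y,\Cbb)$ satisfies
\begin{equation}\label{eq:main}
 \sum_{j\geq0}\frac{(2t-1)^{j+1}+(-1)^j}{2t}\;p_j(\Pcal)
 \leq\chi(Y\setminus Q,\Pcal).
\end{equation}
Consequently, for every $\Pcal\in\Perv(Y,\Cbb)$ and every
$j\in\mathbb Z$,
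\begin{equation}\label{eq:simple}
 (2t-2)^{|j|}\dim\HH^j(Y,\Pcal)\leq\chi(Y\setminus Q,\Pcal).
\end{equation}
\end{maintheorem}

Inequality \eqref{eq:main} is sharp in every dimension and for every
positive integer value of $t$. Indeed, let $Y=\PP^n$ be embedded by
forms of degree $d$, and take $\Pcal=\Cbb_Y[n]$. Then $t=d$, the only
nonzero primitive Betti number is $p_n=1$, and both sides equal
$\bigl((2d-1)^{n+1}+(-1)^n\bigr)/2d$.

One consequence is that the Hopf inequality holds on every projective
variety up to an error governed by the diagonal.

\begin{maincorollary}[The Hopf inequality with an error term]
\label{cor:hopf}
If $t=t(Y,H)\geq2$, then every $\Pcal\in\Perv(Y,\Cbb)$ satisfies
\[
 \chi(Y,\Pcal)\geq-\frac{\chi(Y\setminus Q,\Pcal)}{t-1}.
\]
\end{maincorollary}

We return to ball quotients. The estimates of \cite{AM} for middle
intersection cohomology concern projective subvarieties.
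Theorem~\ref{thm:ball} treats all subvarieties, and it identifies the
middle Betti number with the signed Euler characteristic up to a small
relative error.

\begin{maincorollary}[Middle Betti numbers]\label{cor:betti}
There are $\rho_0,C>0$, depending only on $n\geq2$, such that the
following holds. Let $X$ be a $\rho$-thick neat quotient of $\Ball^n$
with $\rho\geq\rho_0$. Let $Z\subset X$ be an irreducible closed
subvariety of dimension $m$, and let $\Lcal\neq0$ be a complex local
system on a smooth dense Zariski-open subset of $Z$. Put
$b_q=\dim IH^q(Z,\Lcal)$. Then:
\begin{enumerate}
\item $b_q\leq Ce^{-|q-m|\rho/2}\,b_m$ for all $q$;
\item $\bigl|b_m-\sum_q(-1)^{q-m}b_q\bigr|\leq Ce^{-\rho/2}\,b_m$;
\item $b_m\geq C^{-1}e^{m\rho/2}\rk\Lcal$.
\end{enumerate}
Moreover, for fixed $X$, a bound on $b_m/\rk\Lcal$ bounds the degree of
the closure of $Z$ in the toroidal compactification.
\end{maincorollary}

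Recall that a tower $X_i=\Gamma_i\backslash\Ball^n$ is cofinal and
normal if the $\Gamma_i$ are nested normal subgroups of finite index in
$\Gamma$ with trivial intersection. Along such a tower we obtain a
version of Singer's prediction that is uniform over all perverse
sheaves, including those that do not come from a lower level.

\begin{maincorollary}\label{cor:tower}
For every cofinal normal tower over $X$ as in Theorem~\ref{thm:ball},
\[
 \sup_{0\neq\Pcal\in\Perv(X_i,\Cbb)}
 \frac{\sum_{j\neq0}\dim\HH^j(X_i,\Pcal)}{\dim\HH^0(X_i,\Pcal)}
 \xrightarrow{i\to\infty}0.
\]
\end{maincorollary}

\begin{introremark}
We make no claim about the Singer conjecture for arbitrary aspherical
varieties. The proofs use hard Lefschetz, so they need coefficients of
characteristic zero. In the presence of cusps our hypothesis is
thickness, and we do not claim that a large systole implies it.
\end{introremark}

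\subsection*{Related work}

Earlier results fall into three groups.
\begin{enumerate}
\item \textbf{Euler characteristics of perverse sheaves.}
Nonnegativity for a nef cotangent bundle, and positivity for an ample
one, are proved in \cite{LMW}. Deng--Wang \cite{DW}, extending
\cite{AW}, proved nonnegativity on projective manifolds with a large
linear representation. Noncompact cases are treated by
Arapura--Mese--Patel \cite{AMP}, by Akdenizli--Tran \cite{AT}, and in
\cite{AM}. Section~\ref{sec:compare} follows these papers in using the
logarithmic index formula. The twist of the cotangent bundle by
$-K_X/(n+1)$ is taken from \cite{AM}.

\item \textbf{Betti numbers.}
Gromov \cite{Gromov} proved Singer's conjecture for K\"ahler hyperbolic
manifolds, and L\"uck's theorem \cite{Lueck} turns such vanishing into a
statement about towers. Arapura \cite{Arapura} conjectured the
corresponding vanishing for a fixed perverse sheaf of Hodge origin on a
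projective variety with large algebraic fundamental group, and proved
several cases. For the constant sheaf on a compact ball quotient,
effective bounds of the type in Theorem~\ref{thm:ball}(i) are due to
Di~Cerbo--Stern \cite{DS}. In projective geometry, the theory of
Lefschetz pencils bounds primitive Betti numbers by polar degrees; see
\cite{Lamotke}. That classical bound gives the case $t=1$ of
\eqref{eq:main}. The new feature of Theorem~\ref{thm:main} is the gain
of $t^{|j|}$ in degree $j$.

\item \textbf{Positivity along the diagonal.}
Seshadri constants along subvarieties were studied by Paoletti
\cite{Paoletti}. Hwang--To \cite{HT} estimated volumes of curves near
the diagonal in terms of the injectivity radius, in order to bound
gonality. Lemma~\ref{lem:potential} is a variant of their construction
in which the two factors play different roles. The modification of the
metric in the cusps follows Bakker--Tsimerman \cite{BT}.
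\end{enumerate}

\subsection*{Strategy of proofs}

Sections~\ref{sec:background} and~\ref{sec:main} prove
Theorem~\ref{thm:main}. We blow up the diagonal of $Y\cap Q$ inside
$Y\times(Y\cap Q)$ and move a divisor class along a line, keeping its
restriction to the exceptional divisor fixed. Weak Lefschetz on that
divisor then controls the contribution of the blow-up, whatever the
singularities of $\Pcal$. We find that if equality held in
\eqref{eq:main} at some value of the parameter, then cup product with
the corresponding class would have a kernel. Hard Lefschetz forbids this
as long as the class is ample. The inequality therefore propagates by
continuity from the classical case $t=1$.

Section~\ref{sec:compare} compares $\chi(X\setminus Q,\Pcal)$ with
$\chi(X,\Pcal)$. Section~\ref{sec:ball} bounds $t$ from below on the
toroidal compactification of a ball quotient, by constructing a
potential with a logarithmic pole along the diagonal. Together these
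give Theorem~\ref{thm:ball}. Its corollaries are deduced in
Section~\ref{sec:betti}.

\section{Background on perverse sheaves}\label{sec:background}

All sheaves are algebraically constructible with complex coefficients,
all functors are derived, and $\DD$ denotes Verdier duality. Euler
characteristics with and without compact supports agree, and they are
additive in exact sequences. We use \cite{BBD,KS} for the basic theory.
In particular, Artin vanishing states that $\HH^i_c(V,K)=0$ for $i<a$
when $V$ is affine and $K\in{}^pD^{\geq a}(V)$.

\begin{theorem}[Mochizuki]\label{thm:HL}
Let $\Pcal$ be a semisimple perverse sheaf on a projective variety $V$.
\begin{enumerate}
\item If $f$ is a morphism from $V$ to a projective variety, then
$f_*\Pcal$ is a direct sum of shifts of simple perverse sheaves.
\item If $\kappa$ is an ample real divisor class, then
$\kappa^j:\HH^{-j}(V,\Pcal)\to\HH^j(V,\Pcal)$ is an isomorphism for all
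$j\geq0$.
\end{enumerate}
\end{theorem}

Part~(i), and part~(ii) for rational $\kappa$, are proved in
\cite{Moc07}, where it is shown that $\Pcal$ underlies a regular
polarizable pure twistor module. We will need irrational classes as
well. An ample real class is the restriction of a K\"ahler class under
an embedding into a product of projective spaces. Part~(ii) is therefore
a case of hard Lefschetz for such modules on K\"ahler manifolds, which
is the main theorem of \cite{Moc22}.

We recall how perverse sheaves restrict to general sections. Restriction
to a submanifold of codimension $c$ transverse to an adapted Whitney
stratification, followed by the shift $[-c]$, preserves perversity and
commutes with $\DD$ and with intermediate extension. Let $\Pcal$ be
perverse on $\PP^N$, let $V$ be a general hypersurface of a given
degree, and put $\Rcal=\Pcal|_V[-1]$. There are restriction and Gysin
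maps
\[
 \res:\HH^{i-1}(\Pcal)\to\HH^i(\Rcal),\qquad
 g:\HH^i(\Rcal)\to\HH^{i+1}(\Pcal),
\]
and both composites are cup product with $[V]$. By weak Lefschetz,
$\res$ is bijective for $i<0$ and injective for $i=0$, while $g$ is
bijective for $i>0$ and surjective for $i=0$. If $\Pcal$ is simple with
support of dimension at least two, then $\Rcal$ is simple, by the
Lefschetz theorem for fundamental groups of smooth quasi-projective
varieties \cite[Part~II]{GM}. Hence $\Rcal$ is semisimple whenever
$\Pcal$ is.

For constructible complexes $A,B$ on projective varieties, the K\"unneth
formula and duality identify $\HH^k(A\boxtimes\DD B)$ with the space of
linear maps $\HH^*(B)\to\HH^*(A)$ of degree $k$. Let $\Rcal$ be a simple
perverse sheaf on a projective variety $V$, with diagonal
$\delta:V\to V\times V$. Then
$\delta^!(\Rcal\boxtimes\DD\Rcal)=\mathcal Hom(\Rcal,\Rcal)$, and
$\delta^*(\Rcal\boxtimes\DD\Rcal)$ is its dual. Since
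$\End\Rcal=\Cbb$, the natural maps take the form
\begin{equation}\label{eq:trace}
 \Cbb=\HH^0_\Delta(\Rcal\boxtimes\DD\Rcal)
 \longrightarrow\HH^0(\Rcal\boxtimes\DD\Rcal)
 \longrightarrow\HH^0\bigl(\delta^*(\Rcal\boxtimes\DD\Rcal)\bigr)=\Cbb.
\end{equation}
The first sends $1$ to the identity of $\HH^*(\Rcal)$. The second is the
supertrace $\str f=\sum_i(-1)^i\operatorname{tr}(f\mid\HH^i(\Rcal))$.
This is the formalism of the Lefschetz--Verdier formula
\cite[Expos\'e~III]{SGA5}.

Finally, let $c_*(\Pcal)$ be the Chern--Schwartz--MacPherson class of
the stalkwise Euler characteristic of $\Pcal$. Its degree is
$\chi(\Pcal)$. For a general hypersurface $V$ one has \cite{Sch}
\begin{equation}\label{eq:CSM}
 c_*(\Pcal|_V)=\frac{[V]}{1+[V]}\cap c_*(\Pcal).
\end{equation}
Writing $e(\Pcal)=\chi(\PP^N\setminus Q,\Pcal)$ for a general quadric
$Q$, we obtain
\begin{equation}\label{eq:e}
 e(\Pcal)=\int\frac{c_*(\Pcal)}{1+2H}.
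\end{equation}

\section{Hard Lefschetz on the blow-up of the diagonal}\label{sec:main}

We regard sheaves on $Y$ as sheaves on $\PP^N$. For semisimple $\Pcal$,
define the polynomials
\[
 \phi_j(r)=\sum_{i=0}^j(-1)^{j-i}r^i=\frac{r^{j+1}+(-1)^j}{r+1},
 \qquad
 \Phi_\Pcal(r)=e(\Pcal)-\sum_{j\geq0}p_j(\Pcal)\,\phi_j(r).
\]
Inequality \eqref{eq:main} says that $\Phi_\Pcal(2t-1)\geq0$.

\subsection{The classical bound}

Write $p_j=p_j(\Pcal)$. Let $\Rcal$ be the shifted restriction of
$\Pcal$ to a general hypersurface, and put
$v=\dim\HH^0(\Rcal)-\dim\HH^{-1}(\Pcal)\geq0$. Weak Lefschetz gives
$p_0(\Rcal)=p_1+v$ and $p_j(\Rcal)=p_{j+1}$ for $j\geq1$. By the
Lefschetz decomposition,
\begin{equation}\label{eq:chi}
 \chi(\Pcal)=\sum_{j\geq0}(-1)^j(j+1)p_j,\qquad
 \chi(\Rcal)=v+\sum_{j\geq1}(-1)^{j-1}j\,p_j.
\end{equation}

\begin{lemma}\label{lem:start}
Every semisimple $\Pcal$ satisfies $\Phi_\Pcal(1)\geq0$.
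\end{lemma}

\begin{proof}
Let $\Pcal_i$ be the perverse restriction of $\Pcal$ to a general linear
space of codimension $i$, and put $\chi_i=\chi(\Pcal_i)$. Let
$v_1,v_2\geq0$ be the numbers $v$ for the first two hyperplane sections.
Applying \eqref{eq:chi} twice gives
\[
 \chi_0+2\chi_1+\chi_2=p_0+2v_1+v_2\geq p_0.
\]
The same argument for $\Pcal_j$ yields
$p_j\leq p_0(\Pcal_j)\leq\chi_j+2\chi_{j+1}+\chi_{j+2}$.

Put $h=H/(1+H)$. By \eqref{eq:CSM},
$\chi_i=\int(-h)^i\cap c_*(\Pcal)$. Since $1/(1+2H)=(1-h)/(1+h)$,
formula \eqref{eq:e} gives
\[
 e(\Pcal)=\chi_0+2\sum_{i\geq1}\chi_i
 =\sum_{j\text{ even}}(\chi_j+2\chi_{j+1}+\chi_{j+2})
 \geq\sum_{j\text{ even}}p_j.
\]
This is the assertion, because $\phi_j(1)$ is $1$ for even $j$ and $0$
for odd $j$.
\end{proof}

\subsection{A kernel for the Lefschetz operator}

From now on $\Rcal=\Pcal|_Q[-1]$ for a general quadric $Q$, and $L=2H$.
For a real number $r\geq1$, put $\varepsilon=1/(r+1)$. We first express
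$\Phi_\Pcal(r)$ as a supertrace.

\begin{lemma}\label{lem:linear}
Let $\Pcal$ be semisimple. There is a linear map
$w:\HH^*(\Rcal)\to\HH^*(\Pcal)$ of degree $-1$ such that
\[
 \varepsilon\,Lw+(1-\varepsilon)\,wL=g,
 \qquad
 \str(\id-\res\circ w)=\Phi_\Pcal(r).
\]
\end{lemma}

\begin{proof}
Choose a basis of $\HH^*(\Pcal)$ consisting of Lefschetz strings. There
are $p_j$ strings $e_0,\ldots,e_j$ with $e_0\in\HH^{-j}(\Pcal)$,
$e_a=L^ae_0$ and $Le_j=0$. Put $f_a=\res(e_a)$. Then $Lf_a=f_{a+1}$ and
$g(f_a)=e_{a+1}$ for $a<j$. Also $f_j=0$, since $g(f_j)=0$ and $g$ is
injective in positive degrees.

By weak and hard Lefschetz, the image of $g$ is $L\HH^*(\Pcal)$, and
$\ker g$ is a subspace of $\HH^0(\Rcal)$ of dimension $v$. Thus the
$f_a$ with $a<j$, taken over all strings, form a basis of a complement
to $\ker g$. The operator $L=\res\circ g$ vanishes on $\ker g$. Define
\[
 w|_{\ker g}=0,\qquad w(f_a)=c_ae_a,\qquad c_a=1-(-r)^{j-a}.
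\]
We have $c_j=0$ and $\varepsilon c_a+(1-\varepsilon)c_{a+1}=1$, which
proves the first identity. The degree of $f_a$ has the parity of $j-1$,
so
\[
 \str(\id-\res\circ w)
 =v+\sum_j(-1)^{j-1}p_j\sum_{i=1}^j(-r)^i
 =v+\sum_j(-1)^jp_j-\sum_jp_j\,\phi_j(r).
\]
By \eqref{eq:chi}, $v+\sum_j(-1)^jp_j=\chi(\Pcal)+\chi(\Rcal)=e(\Pcal)$.
\end{proof}

Theorem~\ref{thm:main} rests on the next proposition.

\begin{proposition}\label{prop:kernel}
Let $\Pcal$ be a simple perverse sheaf on $Y$ whose support has
dimension at least two. If the class
\[
 \kappa=\varepsilon L_x+(1-\varepsilon)L_y-E
\]
is ample on $\Bl_\Delta(Y\times Y)$, then $\Phi_\Pcal(r)\neq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the blow-up.}
Let $W=\PP^N\times Q$ and $S=Q\times Q$, and let $Z\subset S$ be the
diagonal. Let $\pi:\widetilde W\to W$ be the blow-up of $Z$, with
exceptional divisor again denoted by $E$. The strict transform
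$\widetilde S$ of $S$ has class $L_x-E$. Hence, on $\widetilde W$,
\begin{equation}\label{eq:kappa}
 \kappa=[\widetilde S]-(1-\varepsilon)(L_x-L_y).
\end{equation}
The perverse sheaves $A=\Pcal\boxtimes\DD\Rcal$ on $W$ and
$B=\Rcal\boxtimes\DD\Rcal=A|_S[-1]$ on $S$ are simple, and neither is
supported on $Z$. Let $\Ical$ and $\Jcal$ be the intermediate extensions
to $\widetilde W$ and $\widetilde S$ of their restrictions to the
complement of $Z$.

We claim that $\widetilde S$ is transverse to a Whitney stratification
adapted to $\Ical$ and $E$. On $\Bl_\Delta(\PP^N\times\PP^N)$, fix a
Whitney stratification adapted to the exceptional divisor and to the
intermediate extension of $\Pcal\boxtimes\DD\Pcal$. It does not depend
on $Q$. A point of this blow-up determines a point $y$ and a subscheme
of length two containing it. Evaluation of quadratic forms on these two
subschemes defines globally generated bundles of ranks one and two. The
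zero loci of the sections given by $Q$ are $\widetilde W$ and
$\widetilde S$. For general $Q$, Bertini's theorem makes both sections
transverse to zero on every stratum. This proves the claim, and shows
that $\Jcal=\Ical|_{\widetilde S}[-1]$.

By Theorem~\ref{thm:HL}(i), there are decompositions
\[
 \pi_*\Ical=A\oplus\Ncal,\qquad \pi_*\Jcal=B\oplus\Ncal',
\]
which are the identity away from $Z$, with $\Ncal$ and $\Ncal'$
supported on $Z$. Consider the restriction and Gysin morphisms
\[
 \alpha:\pi_*\Ical[-1]\to\pi_*\Jcal,\qquad
 \beta:\pi_*\Jcal\to\pi_*\Ical[1].
\]
Their composite is cup product with $[\widetilde S]$. Their components
$A[-1]\to B$ and $B\to A[1]$ are the restriction and Gysin morphisms for
$S\subset W$. Indeed, this is true away from $Z$, and by adjunction both
groups of morphisms equal $\End B=\Cbb$. On cohomology these two
components are therefore $w\mapsto\res\circ w$ and $f\mapsto g\circ f$.

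\smallskip
\emph{Step 2: weak Lefschetz on the exceptional divisor.}
Let $\iota:E\to\widetilde W$ be the inclusion. Since $\Ical$ is an
intermediate extension, $\iota^!\Ical\in{}^pD^{\geq1}(E)$. The classes
$L_x$ and $L_y$ agree on $E$, so \eqref{eq:kappa} shows that
$\widetilde S$ is ample on the support of $\iota^!\Ical$. Its complement
in that support is affine, and Artin vanishing gives
\[
 \HH^i_c(E\setminus\widetilde S,\iota^!\Ical)=0\qquad(i\leq0).
\]
By transversality, $\iota^!$ commutes with restriction to
$\widetilde S$. It follows that $\alpha$ induces an isomorphism
$\HH^{-1}_Z(\pi_*\Ical)\simeq\HH^0_Z(\pi_*\Jcal)$. The exceptional
restriction of $A$ to $Z$ is $\mathcal Hom(\Rcal,\Rcal)[-1]$, so
$\HH^{-1}_Z(A)=0$. The isomorphism thus reads
\begin{equation}\label{eq:local}
 \HH^{-1}(\Ncal)\xrightarrow{\ \sim\ }
 \HH^0_Z(B)\oplus\HH^0(\Ncal')=\Cbb\oplus\HH^0(\Ncal').
\end{equation}

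\smallskip
\emph{Step 3: the kernel.}
Regard the map $w$ of Lemma~\ref{lem:linear} as an element of
$\HH^{-1}(A)$, and write $\alpha(w)=(\res\circ w,\,n')$. Let
$\nu\in\HH^{-1}(\Ncal)$ correspond to $(-1,-n')$ under
\eqref{eq:local}. Then $\nu\neq0$, so
$\xi=(w,\nu)\in\HH^{-1}(\widetilde W,\Ical)$ is nonzero. By
\eqref{eq:trace},
\[
 \alpha(\xi)=(f,0),\qquad f=\res\circ w-\id.
\]

We compute the two components of
$\kappa\xi\in\HH^1(A)\oplus\HH^1(\Ncal)$ from \eqref{eq:kappa}. The
class $L_x-L_y$ comes from $W$, so it preserves the decomposition. It
sends $w$ to $Lw-wL$. It annihilates $\nu$, because it vanishes on $Z$.
The first component of $\kappa\xi$ is therefore
\[
 g\circ f-(1-\varepsilon)(Lw-wL)
 =\varepsilon Lw+(1-\varepsilon)wL-g=0.
\]
The second is the image of $f$ under the component $B\to\Ncal[1]$ of
$\beta$. Since $\Ncal$ is supported on $Z$, this morphism factors
through $B|_Z$. By \eqref{eq:trace}, the image of $f$ in $\HH^0(B|_Z)$
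is $\str f=-\Phi_\Pcal(r)$.

If $\Phi_\Pcal(r)=0$, then $\kappa\xi=0$. This contradicts
Theorem~\ref{thm:HL}(ii), since $\Ical$ is simple and is supported on
$\Bl_\Delta(Y\times Y)$, where $\kappa$ is ample.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $\Bl_\Delta(\PP^N\times\PP^N)$ parametrizes two points
together with a line through them, and $H_x+H_y-E$ is the pullback of
the Pl\"ucker class. This class is nef, so the set defining $t$ contains
$1$. If $V\subset Y$ is irreducible of dimension $m>0$ and $y$ is a
smooth point of $V$, then restriction to $V\times\{y\}$ shows that
$H-tE$ is nef on $\Bl_yV$. Thus $t$ is finite, and
\begin{equation}\label{eq:degree}
 \deg V\geq t^m.
\end{equation}

Both sides of \eqref{eq:main} are additive, so we may assume that
$\Pcal$ is simple. If its support is a point, both sides equal one.
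Suppose that its support is a curve $V$ and its generic rank is $k$.
Then $p_1\leq k$ and $e(\Pcal)=p_0-2p_1+2k\deg V$. The left side of
\eqref{eq:main} is $p_0+(2t-2)p_1$, so the assertion follows from
\eqref{eq:degree}.

Suppose now that the support has dimension at least two. The case $t=1$
is Lemma~\ref{lem:start}, so let $t>1$. By \eqref{eq:degree}, $Y$
contains no line. The map from $\Bl_\Delta(Y\times Y)$ to the
Grassmannian is then finite, and $H_x+H_y-E$ is ample. The class
$\kappa$ of Proposition~\ref{prop:kernel} depends affinely on
$\varepsilon$. It is ample at $\varepsilon=1/2$ and nef at
$\varepsilon=1/(2t)$, hence ample whenever $1\leq r<2t-1$. So
$\Phi_\Pcal$ has no zero in $[1,2t-1)$. Since $\Phi_\Pcal(1)\geq0$, it
is positive on this interval, and $\Phi_\Pcal(2t-1)\geq0$. This proves
\eqref{eq:main}.

For $r\geq1$ one has $\phi_{j+2}(r)\geq\phi_j(r)\geq(r-1)^j$. If $\Pcal$
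is semisimple and $j\geq0$, then
$\dim\HH^{\pm j}(\Pcal)=p_j+p_{j+2}+\cdots$, so \eqref{eq:main} implies
\eqref{eq:simple}. The general case follows from a Jordan--H\"older
filtration, because $\dim\HH^j$ is subadditive and $e$ is additive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
We may assume that $\Pcal$ is simple. For $j\geq1$ and $t\geq2$ we have
$(j+1)(t-1)\leq(2t-2)^j\leq\phi_j(2t-1)$. By \eqref{eq:chi} and
\eqref{eq:main},
\[
 -\chi(Y,\Pcal)\leq\sum_{j\text{ odd}}(j+1)p_j\leq\frac{e(\Pcal)}{t-1}.
 \qedhere
\]
\end{proof}

\section{Comparison with the Euler characteristic}\label{sec:compare}

Let $\Xbar$ be a smooth projective variety of dimension $n$, let $D$ be
a simple normal crossings divisor, and put $X=\Xbar\setminus D$ and
$\Omega=\Omega^1_{\Xbar}(\log D)$. Embed $\Xbar$ by a very ample divisor
$H$, and let $Q$ be a general quadric.

\begin{proposition}\label{prop:compare}
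Let $\lambda$ be a nef $\Qbb$-divisor such that
$\Omega\langle-\lambda\rangle$ is nef. Suppose that, for some $k>0$, the
class $k\lambda-H$ is represented by an effective divisor supported on
$D$, possibly zero. Then every $\Pcal\in\Perv(X,\Cbb)$ satisfies
\[
 \chi(X\setminus Q,\Pcal)\leq(1+2k)^n\chi(X,\Pcal).
\]
If $\Pcal$ has generic rank $a$ on a component $Z$ of its support, then
$\chi(X\setminus Q,\Pcal)\geq a\deg\overline Z$.
\end{proposition}

\begin{proof}
The characteristic cycle of $\Pcal$ is an effective sum of conormal
varieties of subvarieties $Z_\alpha\subset X$, with multiplicities
$\nu_\alpha$. It contains the conormal variety of $Z$ with multiplicity
$a$. If $Z_\alpha\neq X$, let $V_\alpha$ be the closure of the
projectivized conormal variety in the bundle of lines in $\Omega$, and
let $F_\alpha$ be the universal quotient of $\Omega$ on $V_\alpha$. If
$Z_\alpha=X$, put $V_\alpha=\Xbar$ and $F_\alpha=\Omega$. In both cases
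$d_\alpha=\dim V_\alpha=\rk F_\alpha\leq n$, and both $F_\alpha$ and
$F_\alpha\langle-\lambda\rangle$ are nef.

The logarithmic formula for Chern--Mather classes
\cite[Theorem~1.1]{MRWW}, which refines the index theorem of \cite{WZ},
states that the $j$-dimensional component of $c_*$ of the extension by
zero of $\Pcal$ is the image in $\Xbar$ of
$(-1)^j\sum_\alpha\nu_\alpha c_{d_\alpha-j}(F_\alpha)\cap[V_\alpha]$.
For a divisor class $\delta$, put
\[
 I(\delta)=\sum_{\alpha,j}\nu_\alpha
 \int_{V_\alpha}c_{d_\alpha-j}(F_\alpha)\,\delta^j
 =\sum_\alpha\nu_\alpha
 \int_{V_\alpha}c_{d_\alpha}(F_\alpha\langle\delta\rangle).
\]
Then $\chi(X,\Pcal)=I(0)$, and \eqref{eq:e} gives
$\chi(X\setminus Q,\Pcal)=I(2H)$.

A Chern class of a nef $\Qbb$-twisted bundle, multiplied by nef divisor
classes, has nonnegative degree on every effective cycle
\cite[\S8.2]{Laz}. The difference $(k\lambda)^j-H^j$ is the product of
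$k\lambda-H$ with a sum of products of nef classes. Moreover,
$(k\lambda-H)\cap[V_\alpha]$ is effective, because $V_\alpha$ does not
lie over $D$. Hence $I(2H)\leq I(2k\lambda)$. The numbers
\[
 \mu_j=\sum_\alpha\nu_\alpha\int_{V_\alpha}
 c_{d_\alpha-j}(F_\alpha\langle-\lambda\rangle)\,\lambda^j
 \qquad(0\leq j\leq n)
\]
are nonnegative, and so
\[
 I(2k\lambda)=\sum_j(1+2k)^j\mu_j\leq(1+2k)^n\sum_j\mu_j=(1+2k)^nI(0).
\]
Finally, all terms of $I(2H)$ are nonnegative. The term with
$Z_\alpha=Z$ and $j=\dim Z$ equals $2^ja\deg\overline Z$.
\end{proof}

\section{Seshadri bounds on ball quotients}\label{sec:ball}

Let $X=\Gamma\backslash\Ball^n$ be as in Theorem~\ref{thm:ball}. Its
toroidal compactification $\Xbar$ is smooth and projective, and the
boundary $D=\bigsqcup D_i$ is a disjoint union of abelian varieties
\cite{Mok}. Put $\Lambda=K_{\Xbar}+D$, which is trivial on $D$. The
K\"ahler form is $\omega=-2\ddbar\log(1-|x|^2)$, its distance function
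is $d$, and the induced metric on $K_X$ has first Chern form
$(n+1)\omega/4\pi$. On a product, subscripts $x,y$ denote pullbacks from
the two factors.

In this section $C$ denotes a positive constant depending only on $n$,
which may change from line to line. The constants implicit in $O(\cdot)$
and $\asymp$ also depend only on $n$.

\subsection{A potential on the ball}

\begin{lemma}\label{lem:potential}
For every $s\geq4$ there is a function $\varphi_s$ of $d(x,y)$ on
$\Ball^n\times\Ball^n$, with support in $\{\cosh^2(d/2)<s\}$, such that
\[
 \varphi_s=\log\min(d^2,1)+O(1),\qquad
 \ddbar\varphi_s\geq-C\bigl(s^{-1}\omega_x+\omega_y\bigr).
\]
\end{lemma}

\begin{proof}
In ball coordinates, $\vartheta=\tanh^2(d/2)$ is given by
\[
 \vartheta(x,y)=\frac{h_y(x-y)}{|1-\langle x,y\rangle|^2},\qquad
 h_y(v)=(1-|y|^2)|v|^2+|\langle v,y\rangle|^2.
\]
We compute at a point $(x,0)$, and write $|dx|^2,|dy|^2$ for the
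Euclidean forms. The curvature of the Hermitian metric $h_y$ involves
only $y$, so $\ddbar\log h_y(x-y)\geq-C|dy|^2$. The form
$\ddbar\log|1-\langle x,y\rangle|^2$ equals
$-i\sum_k(dx_k\wedge d\bar y_k+dy_k\wedge d\bar x_k)$, which lies
between $\pm(|dx|^2+|dy|^2)$. The function $\vartheta$ is smooth near
$\overline{\Ball^n}\times\{0\}$, and $\vartheta(x,0)=|x|^2$. Therefore
\[
 \ddbar\log\vartheta\geq-|dx|^2-C|dy|^2,\qquad
 \ddbar\vartheta\geq\tfrac12|dx|^2-C|dy|^2.
\]
Thus $G=\log\vartheta+2(\vartheta-1)$ satisfies
$\ddbar G\geq-C\omega_y$ at $(x,0)$, and hence everywhere by invariance.

Put $b=\log\cosh^2(d/2)$. Its gradient is bounded with respect to
$\omega_x+\omega_y$. So is
\[
 \ddbar b=\tfrac12(\omega_x+\omega_y)+\ddbar\log|1-\langle x,y\rangle|^2,
\]
by the same computation. Fix a smooth cutoff function $\zeta$, equal to
$1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$, and set
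$\varphi_s=\zeta(b-\log s)\,G$. Where the cutoff varies,
$G=\log(1-e^{-b})-2e^{-b}$ and its first two derivatives in $b$ are
$O(1/s)$. This gives the stated bounds.
\end{proof}

\subsection{The cusps}\label{subsec:cusps}

Suppose that $X$ is noncompact and $\rho$-thick with $\rho\geq7$. Put
\[
 T=\cosh\rho-1,\qquad s=\tfrac14\sqrt T\geq\max(4,e^{\rho/2}/8).
\]
At each cusp choose Siegel coordinates $(z,w)\in\Cbb^{n-1}\times\Cbb$,
with height $u=\operatorname{Im}w-|z|^2$, in which the given horoball is
$\{u>1\}$. Then $\omega=-2\ddbar\log u$. We set $u=1$ outside the
horoballs and $u=\infty$ on $D$. Since $\Gamma$ is neat, the cusp group
consists of Heisenberg translations
\[
 \gamma(z,w)=\bigl(z+v,\ w+c+2i\langle z,v\rangle+i|v|^2\bigr),
 \qquad v\in\Cbb^{n-1},\ c\in\mathbb R.
\]
Their displacement at $x=(z,w)$ is given by
\[
 \cosh\frac{d(x,\gamma x)}2
 =\left|1+\frac{|v|^2+i(4\operatorname{Im}\langle z,v\rangle-c)}{2u}\right|.
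\]
For $\gamma\neq1$ this is at least $\cosh\rho$ on $\{u=1\}$. Hence the
numerator of the fraction has modulus at least $2T$ for all $z$. In
particular, $|v|^2\geq2T$ whenever $v\neq0$, and the shortest central
translation has length $\ell\geq2T$. A noncontractible loop that leaves
the horoball has length at least $2\rho$. We conclude that
\begin{equation}\label{eq:inj}
 \cosh\operatorname{inj}_x(X)\geq T/u(x)\qquad(x\in X).
\end{equation}

Put $\beta=4\pi/\ell\leq2\pi/T$ and $q=e^{2\pi iw/\ell}$. Then $(z,q)$
are local coordinates on $\Xbar$ in which $D=\{q=0\}$, and
$\sigma=e^{-\beta u}=|q|^2e^{\beta|z|^2}$ is smooth. For a function $F$
of the height,
\[
 \ddbar F(u)=F''(u)\,|\partial u|^2-F'(u)\,|dz|^2.
\]
Let $F_0(u)=-2\log(1-e^{-\beta u})$. Define a metric $\omega_0$ on
$\Xbar$ to be $\omega$ outside the horoballs and
$\ddbar F_0+|dz|^2/T$ inside them. We have $F_0''>0$ and
$0<-F_0'\leq2/u$. Moreover, $F_0''\asymp u^{-2}$ and
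$-F_0'\asymp u^{-1}$ for $u\leq2\ell$. In particular,
$\omega_0\asymp\omega$ on $\{u\leq T\}$.

\begin{lemma}\label{lem:charts}
Every point $p\in\Xbar$ with $u(p)\geq2s$ is the center of a holomorphic
chart $\xi_p$, mapping an open subset of $\{u\geq s\}$ onto the unit
ball, in which $\omega_0\asymp|d\xi_p|^2$.
\end{lemma}

\begin{proof}
Change coordinates by a Heisenberg translation so that $z(p)=0$, and put
$u_0=u(p)$. We use the following coordinates on the ball of radius
$10^{-3}$, and then rescale:
\[
 \left(\frac z{\sqrt{\min(u_0,T)}},\frac{w-w(p)}{u_0}\right)
 \quad\text{if }u_0\leq\ell,
 \qquad
 \left(\frac z{\sqrt T},\,q-q(p)\right)
 \quad\text{if }u_0>\ell.
\]
On these balls $u\geq\frac12\min(u_0,\ell)\geq s$. They embed in
$\Xbar$. Indeed, a translation identifying two of their points has
$|v|^2<2T$, so it is central, and in the first case it is also shorter
than $\ell$.

In the first case
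$\omega_0\asymp|\partial u|^2/u_0^2+|dz|^2/\min(u_0,T)$, where
$\partial u=dw/2i-\bar z\cdot dz$. In the second case
$\omega_0\asymp|dq+\beta q\,\bar z\cdot dz|^2+|dz|^2/T$. Each expression
is comparable to the Euclidean metric in the corresponding coordinates.
\end{proof}

\begin{lemma}\label{lem:eta}
There are real numbers $a_i\geq1$ and a closed $(1,1)$-form $\eta$ on
$\Xbar$, with continuous local potentials, such that $(n+1)\eta/4\pi$
represents $A=\Lambda-\sum a_iD_i$ and
\[
 \eta\geq\tfrac18\omega_0\ \text{ on }\Xbar,\qquad
 \eta\geq\tfrac s8\omega_0\ \text{ on }\{u\geq s\}.
\]
In particular, $A$ is ample.
\end{lemma}

\begin{proof}
In each horoball define $F$ by $F(1)=0$, $F'(1)=-2$, and
\[
 F''=\tfrac18F_0''\ \text{ on }[1,s),\qquad
 F''=\tfrac{1+s}8F_0''\ \text{ on }[s,\infty).
\]
The bound $-F_0'\leq2/u$ gives $\int_1^\infty F''\leq\frac12$, so
$\frac32\leq-F'\leq2$. Put $\eta=\ddbar F$ in the horoballs and
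$\eta=\omega$ elsewhere. The potentials agree to first order at $u=1$.
The two inequalities follow by comparing the coefficients of
$|\partial u|^2$ and $|dz|^2$.

Near $D_i$, the function $F$ is a smooth function minus $\alpha u$,
where $\frac32\leq\alpha\leq2$. The frame
$dz_1\wedge\cdots\wedge dz_{n-1}\wedge dq/q$ of $\Lambda$ has squared
norm proportional to $u^{n+1}$. Replace this factor by $e^{-(n+1)F/2}$.
The result is a continuous metric on $\Lambda-\sum a_iD_i$ with first
Chern form $(n+1)\eta/4\pi$, where $a_i=(n+1)\alpha/2\beta\geq1$.
\end{proof}

\subsection{Gluing the potentials}

\begin{proposition}\label{prop:t}
There is a number $k_0$, depending only on $n$, with the following
property. Let $X$ be $\rho$-thick, with $\rho\geq7$ if $X$ is
noncompact. Then $\Xbar$ has a very ample divisor $H$ such that
$k_0\Lambda-H$ is effective and supported on $D$, and
\[
 t(\Xbar,H)\geq
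 \begin{cases}
 \max(4,\ e^{\rho}/4)&\text{if $X$ is compact},\\
 \max(4,\ e^{\rho/2}/8)&\text{otherwise}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Suppose first that $X$ is noncompact, and keep the notation of
Section~\ref{subsec:cusps}. Choose finitely many points $p$ with
$u(p)\geq2s$ such that the sets $\{|\xi_p|<\frac14\}$ cover
$\{u\geq2s\}$. Fix a smooth function $\theta$ on $(0,\infty)$ with
$\theta(r)=\log r^2$ for $r\leq\frac18$ and $\theta(r)=0$ for
$r\geq\frac14$. Fix also a smooth nondecreasing function $\psi$ that
vanishes on $[0,2]$ and has $\psi(4)=1$. For a constant $M$ to be
chosen, define functions on open subsets of $\Xbar\times\Xbar$ by
\begin{align*}
 f_0(x,y)&=\varphi_s(x,y)-M\psi\bigl(u(x)/s\bigr)
 &&\text{for }u(x)<4s,\\
 f_p(x,y)&=\theta\bigl(|\xi_p(x)-\xi_p(y)|\bigr)-M|\xi_p(x)|^2
 &&\text{for }|\xi_p(x)|<\tfrac12.
\end{align*}
The first terms are extended by zero to all $y\in\Xbar$. The function
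$\varphi_s$ descends to the indicated region, because \eqref{eq:inj}
gives $\cosh\operatorname{inj}_x(X)\geq4s$ there. On its support
$e^d\leq4s$, and hence $u(y)\leq16s^2=T$.

Let $d_0$ be the distance function of $\omega_0$. By
Lemmas~\ref{lem:potential} and~\ref{lem:charts}, each of the first terms
equals $\log\min(d_0^2,1)+O(1)$. At every $x$, one of the subtracted
terms is at most $M/16$. At the boundary of its domain, each subtracted
term is at least $M/4$. We can therefore choose $M$, depending only on
$n$, so that no function attains the maximum near the boundary of its
domain. Let $f$ be the pointwise maximum of those functions that are
defined.

By Lemmas~\ref{lem:potential}, \ref{lem:charts} and~\ref{lem:eta}, each
of the functions, and hence also $f$, satisfies
\[
 \ddbar f\geq-C\bigl(s^{-1}\eta_x+\eta_y\bigr).
\]
Here we use that the charts, and the region where $\psi(u/s)$ varies,
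lie in $\{u\geq s\}$. On the blow-up of the diagonal, the current
$C(s^{-1}\eta_x+\eta_y)+\ddbar f-2\pi[E]$ is positive and has bounded
local potentials. Its class is therefore nef. Thus
\begin{equation}\label{eq:nef}
 C_1\bigl(s^{-1}A_x+A_y\bigr)-E\quad\text{is nef}
\end{equation}
for an integer $C_1\geq4$ depending only on $n$.

The class $\Lambda-\sum b_iD_i$ is nef whenever $0\leq b_i\leq a_i$.
Indeed, its degree is at least that of $A$ on curves not contained in
$D$, and it restricts to $(b_i/a_i)A$ on $D_i$. In particular,
$K_{\Xbar}$ is nef. If $A'=\Lambda-\sum\lfloor a_i\rfloor D_i$, then
$2A'-A$ is nef as well, so $A'$ is ample. By Demailly's theorem
\cite{Dem}, $2K_{\Xbar}+12n^nA'$ is very ample. Put
\[
 H=C_1\bigl(2K_{\Xbar}+12n^nA'\bigr),\qquad k_0=C_1(2+12n^n).
\]
Then $k_0\Lambda-H$ is effective and supported on $D$, and $H-C_1A$ is
nef. By \eqref{eq:nef}, $H_x+sH_y-sE$ is nef. Hence $t(\Xbar,H)\geq s$.

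Now let $X$ be compact. Take $A=A'=K_X$ and $\eta=\omega$, and define
$H$ by the same formula. Since $H$ is $C_1$ times a very ample divisor,
$t(X,H)\geq4$. Put $s=\cosh^2(\rho/2)\geq e^\rho/4$. If $s\geq4$, then
$f=\varphi_s$ descends to all of $X\times X$ and gives \eqref{eq:nef}.
So again $t(X,H)\geq s$.
\end{proof}

\subsection{Proof of the systolic estimate}

\begin{lemma}\label{lem:twist}
The class $\lambda=\Lambda/(n+1)$ and the twisted bundle
$\Omega^1_{\Xbar}(\log D)\langle-\lambda\rangle$ are nef.
\end{lemma}

\begin{proof}
On $D_i$ the class $\lambda$ is trivial, and the bundle is an extension
of $\mathcal O_{D_i}$ by the trivial bundle $\Omega^1_{D_i}$. It remains
to consider maps from smooth projective curves whose image meets $X$.
Over $X$, the invariant metrics on $\lambda$ and on
$\Omega^1_X\langle-\lambda\rangle$ have Griffiths semipositive curvature;
see \cite[\S4.2]{AM}. These metrics and their duals grow at most like a
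power of $u$ in logarithmic frames, as one sees in the coordinates
$(z,q)$. The induced weights on any quotient line bundle over the curve
are therefore subharmonic off the boundary and are $O(\log u)$ near it.
They extend as subharmonic functions, so the degree is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $H$ from Proposition~\ref{prop:t}, with $\rho=\sys(X)/2$ in the
compact case, and put $t=t(\Xbar,H)$. The inclusion $\iota:X\to\Xbar$ is
an affine open immersion, so $\iota_*\Pcal$ and $\iota_!\Pcal$ are
perverse. Both have Euler characteristic $\chi(X\setminus Q,\Pcal)$ on
$\Xbar\setminus Q$. Apply \eqref{eq:simple} to them, and apply
Proposition~\ref{prop:compare} with $k=(n+1)k_0$, which is permitted by
Lemma~\ref{lem:twist}. Since $2t-2\geq t$, we obtain
\[
 \max\bigl\{\dim\HH^j(X,\Pcal),\ \dim\HH^j_c(X,\Pcal)\bigr\}
 \leq(1+2k)^n\,t^{-|j|}\,\chi(X,\Pcal).
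\]
These groups vanish for $|j|>n$. The lower bounds for $t$ now give the
theorem with $C_n=8^n(1+2k)^n$.
\end{proof}

\section{Middle Betti numbers and towers}\label{sec:betti}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Let $X$ be $\rho$-thick with $\rho\geq7$, and let $\Pcal$ be any
perverse sheaf on $X$. Theorem~\ref{thm:ball} gives
\begin{equation}\label{eq:concentration}
 \bigl|\dim\HH^0(X,\Pcal)-\chi(X,\Pcal)\bigr|
 \leq\sum_{j\neq0}\dim\HH^j(X,\Pcal)
 \leq2nC_ne^{-\rho/2}\chi(X,\Pcal).
\end{equation}
Choose $\rho_0\geq7$ with $2nC_ne^{-\rho_0/2}\leq\frac12$. For
$\rho\geq\rho_0$ it follows that
\begin{equation}\label{eq:half}
 \chi(X,\Pcal)\leq2\dim\HH^0(X,\Pcal).
\end{equation}
Now take $\Pcal=IC_Z(\Lcal)$, so that $b_q=\dim\HH^{q-m}(X,\Pcal)$.
Parts~(i) and~(ii) follow from Theorem~\ref{thm:ball},
\eqref{eq:concentration} and \eqref{eq:half}. With $H$ and $k$ as above,
Proposition~\ref{prop:compare} gives
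\[
 \rk\Lcal\cdot\deg\overline Z\leq(1+2k)^n\chi(X,\Pcal)
 \leq2(1+2k)^n\,b_m.
\]
This proves the final assertion. Part~(iii) follows as well, since
$\deg\overline Z\geq t(\Xbar,H)^m$ by \eqref{eq:degree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Fix disjoint embedded horoball neighborhoods of the cusps of $X$. Their
complement is the image of a compact set $K\subset\Ball^n$. Given
$\rho$, only finitely many elements of $\Gamma$ move some point of $K$
by less than $2\rho$. For large $i$, the only one of them in $\Gamma_i$
is the identity. Since $\Gamma_i$ is normal, $X_i$ is then $\rho$-thick
with respect to the preimages of the chosen horoballs.

For $\rho\geq\rho_0$ and $\Pcal\neq0$, Proposition~\ref{prop:compare}
and \eqref{eq:half} show that $\HH^0(X_i,\Pcal)\neq0$. By
\eqref{eq:concentration} and \eqref{eq:half}, the supremum in the
statement is at most $4nC_ne^{-\rho/2}$. Since $\rho$ can be taken
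arbitrarily large, the supremum tends to zero.
\end{proof}

\end{document}
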